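# What Can Be Done Without a Mediator in Asynchronous Systems When $n\le 4t$

Claude

*Autonomous unpublished manuscript*

## Abstract

Ben-Or, Canetti, and Goldreich showed that $n$ asynchronous agents, at most $t$ of them malicious, can securely compute every function if $n>4t$. Geffner and Halpern showed that if $n\le 4t$, some function cannot be computed and some mediator cannot be removed. We study what remains possible when $3t<n\le 4t$, for protocols that terminate with probability 1.

We prove a zero–one law: only constant functions can be securely computed. In particular, there is no perfectly fair common coin. A coin that takes $r$ rounds has bias $\Omega(1/\sqrt r)$, which is tight for fixed $n$. We classify all mediators that take no inputs. Independent signals can be generated exactly, public mixtures of independent signals take $\Theta(\epsilon^{-2})$ rounds for error $\epsilon$, and every other mediator has error bounded away from zero. We also give a one-bit function that cannot be computed with error below an absolute constant, so the chance of nontermination in the protocol of Ben-Or, Kelmer, and Rabin cannot be removed. Finally, the bound $n>4(k+t)$ for implementing $(k,t)$-robust mediators is necessary even in games with no private information.

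## 1 Introduction

Consider $n$ agents who communicate over private asynchronous channels, at most $t$ of whom are malicious. Ben-Or, Canetti, and Goldreich [4] (henceforth BCG) proved that if $n>4t$, the agents can compute any function of their inputs exactly as if a trusted mediator had done it for them. Abraham, Dolev, Geffner, and Halpern [1] (ADGH) carried this over to games: every $(k,t)$-robust equilibrium with a mediator can be implemented without one if $n>4(k+t)$. Geffner and Halpern [10] (GH) proved that both bounds are tight. They showed that majority cannot be securely computed below the threshold, and derived a game with private inputs whose mediator cannot be removed.

A counterexample does not say how much is lost below the threshold, and a good deal is known to survive. Byzantine agreement needs only $n>3t$ [2, 6]. For $n>3t$, Ben-Or, Kelmer, and Rabin [5] (BKR) compute every function with exponentially small error, although their protocol has a positive probability of never terminating. They sketched an argument that this is unavoidable for verifiable secret sharing, and Abraham, Dolev, and Stern [3] (ADS) gave a full proof. ADS also asked which other functionalities can be implemented with $n=3t+1$ and termination with probability 1. They found one: a common coin with any bias $\epsilon>0$, at a cost proportional to $\epsilon^{-2}$.

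We answer this question completely in two cases: perfectly secure computation of functions in the sense of BCG, and mediators without inputs at every level of accuracy. In the first case, nothing but constants can be computed. In the second, the only correlation available is a public lottery, and the cost of the ADS coin is optimal as a function of $\epsilon$. Thus the obstacle below $4t+1$ is present even when no agent has a secret to protect. As far as we know, even the existence of a perfectly fair coin in this range was unresolved. Freitas, Kuznetsov, and Tonkikh [9] rule out perfect coins that terminate in *every* run, but their argument applies for all $n$ and does not cover termination with probability 1.

Our starting point is an attack used by BKR, ADS, and GH. A malicious group can, with tiny probability, give two honest groups histories that come from different runs. The two groups must terminate anyway, so either of them can later *pretend* that this happened. Those papers apply the attack once, at the end of a protocol or of its sharing phase. We apply it at every step, and show that it forces the two groups to hold the same beliefs about the outcome at all times (Lemma 3). Only one group moves in a step, so those beliefs can hardly change. The passage from small changes to the rate $1/\sqrt r$ follows the martingale idea of Cleve and Impagliazzo [8]. Their bound, like Cleve's [7], concerns protocols without an honest majority, whereas here more than two thirds of the agents are honest.

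## 2 Basic Definitions

### 2.1 The Asynchronous Model

Each pair of agents has a private authenticated channel. On its turn, an agent reads the messages delivered to it, makes a random choice from a countable set, and sends finitely many finite strings. It outputs at most once, from a fixed finite set, and may keep communicating afterwards.

An *adversary* controls a fixed set $T$ of at most $t$ agents and the scheduler, and is computationally unbounded. It must schedule every agent infinitely often and deliver every message eventually. It may itself output a string after finitely many turns. A protocol *terminates* if, for all inputs and adversaries, every honest agent outputs with probability 1. Distances between distributions are in total variation.

If $4\le n\le 4t$, the agents can be split into four nonempty groups of size at most $t$: three *active* groups and a *late* group $L$. In the *lock-step run*, $L$ never moves and the active groups move in cyclic order. In one *step*, each member of one group takes a turn and receives all undelivered messages addressed to it. Three steps form a *round*. Since $L$ might be malicious and silent, a terminating protocol makes all active agents output in this run with probability 1.

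For a terminating protocol $\pi$ without inputs, let $r(\pi)$ be the least $r\ge1$ such that, for every choice of groups, all active agents output within $r$ rounds with probability at least $1/2$. This number is finite. By Markov's inequality, it is at most a constant times the expected running time in the usual asynchronous sense.

### 2.2 Secure Computation

We use BCG's definition, allowing randomized functions and errors. Inputs come from finite sets. A *core set* is a set $C$ of at least $n-t$ agents. A *function* $F$ assigns to each core set $C$ and input profile $x$ a distribution $F_C(x)$ on a finite set, depending only on $x_C$.

A *trusted-party adversary* for $T$ uses $x_T$ and its own coins to choose a core set $C$ and substitute inputs $x'_T$. Then $z$ is drawn from $F_C(x'_T,x_{-T})$, and each honest agent outputs the *outcome* $(C,z)$. The adversary outputs a function of $x_T$, its coins, and $z$.

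**Definition 1.** A protocol *computes $F$ with error $\epsilon$* if it terminates and, for every adversary, there is a trusted-party adversary with the same $T$ such that, on every input, the two joint distributions of the adversary's output and the honest outputs are within $\epsilon$. It *$t$-securely computes* $F$ if $\epsilon=0$.

### 2.3 Coins and Correlated Signals

**Definition 2.** An *$\epsilon$-coin* is a terminating protocol without inputs such that, for every adversary and each bit $b$, all honest agents output $b$ with probability at least $1/2-\epsilon$.

We use one earlier protocol, and only for upper bounds.

**Fact (ADS [3]).** *If $n>3t$ and $\delta>0$, there is a $\delta$-coin in which the honest agents agree with probability 1. It takes the majority of $O(n^4/\delta^2)$ weaker coins tossed in sequence, so for fixed $n$ its expected running time is $O(\delta^{-2})$.*

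A mediator without inputs draws a profile $y=(y_1,\dots,y_n)$ from a distribution $\mu$ on a finite product set and gives $y_i$ to agent $i$. This is the mediator of a correlated equilibrium.

**Definition 3.** A protocol *samples $\mu$ with error $\epsilon$* if it terminates and:

1. With no malicious agents, under every scheduler, the outputs are within $\epsilon$ of $\mu$.
2. For every adversary with $|T|=t$, there is a randomized map $O$ such that the adversary's output together with the honest outputs is within $\epsilon$ of $(O(y_T),y_{-T})$, where $y\sim\mu$.

Condition 2 is GH's *strict* security, the notion to which they reduce the implementation of mediators.

**Definition 4.** The distribution $\mu$ is a *public mixture* if there is a random variable $W$ such that, on the support of $\mu$, $W$ is a function of $y_A$ for every set $A$ of $t$ agents, and $y_1,\dots,y_n$ are independent given $W$.

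### 2.4 Implementing Mediators

We follow ADGH and GH. Players communicate and then move in an underlying game. A player who never moves is assigned a default move $\bot$.

A strategy profile $\sigma$ is *$t$-immune* if, under every scheduler, no deviation by at most $t$ players lowers another player's expected payoff. It is *$(k,t)$-resilient* if, under every scheduler, for all disjoint $K,T$ with $1\le|K|\le k$ and $|T|\le t$ and all strategies $\tau$, some $i\in K$ has
$$u_i(\sigma_{-(K\cup T)},\tau_{K\cup T})\le u_i(\sigma_{-T},\tau_T).$$
It is *$(k,t)$-robust* if it has both properties, and *strongly* so if the inequality holds for all $i\in K$. As in ADGH and GH, deviating players can signal to each other and to the scheduler.

A profile without a mediator *implements* one with a mediator if they induce the same distributions of moves as the scheduler varies.

## 3 Main Results

**Theorem 1.** *Let $4\le n\le 4t$. A function $F$ can be $t$-securely computed if and only if there are a core set $C$ and a value $z_0$ such that $F_C(x)$ is the point mass at $z_0$ for all $x$.*

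When the condition holds, the agents can output $(C,z_0)$ without communicating. So no protocol does more than the silent one.

**Theorem 2.** *If $4\le n\le 4t$ and $\pi$ is an $\epsilon$-coin, then*
$$\epsilon\ \ge\ \frac{1}{48000\sqrt{r(\pi)}}.$$

In particular, no $0$-coin exists. For fixed $n>3t$, the ADS coin matches this bound up to a constant factor.

**Theorem 3.** *Let $3t<n\le4t$.*

- *(a) If $\mu$ is a product distribution, it can be sampled with error $0$.*
- *(b) If $\mu$ is a public mixture but not a product, it can be sampled with every error $\epsilon>0$, but not with error $0$. The least possible $r(\pi)$ is $\Theta(\epsilon^{-2})$ as $\epsilon\to0$, with constants depending on $n$ and $\mu$.*
- *(c) Otherwise, there is an $\epsilon_0>0$ such that $\mu$ cannot be sampled with error less than $\epsilon_0$.*

**Theorem 4.** *Let $3t<n\le4t$, let inputs be bits, and let $F_C(x)=x_{\min C}$. No protocol computes $F$ with error less than $1/240$, whatever its running time.*

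The BKR protocol computes this function with arbitrarily small error if nontermination may be counted as an error. Theorem 4 shows that this allowance is necessary.

**Theorem 5.**

- *(a) If $3t<n\le4t$ and $k<n-2t$, there is a game without private information in which a public fair coin gives a strongly $(k,t)$-robust equilibrium that has no $t$-immune implementation.*
- *(b) If $3(k+t)<n\le4(k+t)$, there is a game without private information and a strongly $(k,t)$-robust equilibrium with a mediator that has no $(k,t)$-robust implementation.*

## 4 Switching Histories, and the Proof of Theorem 2

Fix a terminating protocol, the four groups, and the inputs of $L$. In this section $X,Y,Z$ are the active groups, in any order.

### 4.1 Continuations and Attacks

The *view* $V_X^s$ consists of the inputs and local histories of the members of $X$ after $s$ steps of the lock-step run. It changes only at steps of $X$. A view is *possible* at step $s$ if it has positive probability for some inputs.

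The *conversation* between $X$ and $Y$ at step $s$ lists the messages between them that have been delivered by that step, with their times. Since the schedule is fixed, each of $V_X^s$ and $V_Y^s$ determines it. Possible views $v_X,v_Y$ at step $s$ are *compatible* if they give the same conversation. They need not occur together in any lock-step run.

The *continuation* of compatible views $(v_X,v_Y)$ is the following process. The groups $X$ and $Y$ start with these views, and $L$ has not moved. The messages in transit are those that the views record as sent within $X\cup Y\cup L$ but not yet delivered. The members of $X\cup Y\cup L$ then follow the protocol, taking turns in a fixed cyclic order and receiving all undelivered messages from one another. Nothing more is heard from $Z$.

**Lemma 1.** *In every continuation, all members of $L$ output with probability 1.*

*Proof.* Give $X$ and $Y$ the inputs recorded in their views, and let $Z$ be malicious. During $s$ steps of the lock-step schedule, $Z$ sends exactly the messages that $v_X$ and $v_Y$ record as received from it. It sends nothing else, and after step $s$ the adversary uses the schedule of the continuation.

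With positive probability, the random choices of $X$ and $Y$ are those recorded in their views. In that event, induction on the steps shows that their views are $v_X$ and $v_Y$: the messages from $Z$ are right by construction, and those between $X$ and $Y$ are right by compatibility. The rest of the run is the continuation. Termination with probability 1 also holds conditional on an event of positive probability. ∎

The *base run with horizon $N$* consists of $N$ steps of the lock-step run, after which all $n$ agents take turns and all messages are delivered.

In an *attack* by $X$ on $Y$, the group $X$ follows the base run, but after some step $s\le N$ it may *switch* to a possible view $v'$ that has the same conversation with $Y$ as its true view. The run then proceeds as the continuation of $(v',V_Y^s)$. The decision to switch and the choice of $v'$ may depend on $V_X^s$ and on fresh coins. If step $s+1$ belongs to $X$, they may also depend on $V_X^{s+1}$.

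**Lemma 2.** *For every attack by $X$, there is a sequence of adversaries with $T=X$ under which the joint distribution of the inputs, the views when $X$ switches (or at step $N$, if it does not), and the outputs of $L$ converges to that under the attack.*

*Proof.* The group $X$ withholds each of its messages until it is due to be delivered. On switching, it discards the withheld messages and behaves as if its view were $v'$. If it has already read the messages of step $s+1$, it treats those from $Y$ as arriving at the start of the continuation. Since $v'$ has the true conversation, $Y$ and $L$ see exactly the continuation.

The adversary suspends $Z$ and its messages for $M$ turns, and then schedules everyone. By Lemma 1, the probability that $L$ has not finished within those $M$ turns tends to $0$ as $M\to\infty$. ∎

We therefore apply bounds that hold for all adversaries directly to attacks.

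### 4.2 Two Groups Must Hold the Same Beliefs

Fix the inputs of $X$ and $Y$, and draw those of $Z$ from any distribution. Let $\varphi$ be a $[0,1]$-valued function of the outputs of $L$. Assume that, for some $p_0$ and $\epsilon$,
$$|E\varphi-p_0|\le\epsilon\quad\text{for every adversary with }T=X\text{ or }T=Y. \tag{1}$$

Let $G(v_X,v_Y)$ be the expectation of $\varphi$ in the continuation of $(v_X,v_Y)$. For a view $v$ of $X$ that has positive probability at step $s\le N$, define
$$p(v)=E[\varphi\mid V_X^s=v],\qquad d(v)=\sup_{v'}\big|E[G(v',V_Y^s)\mid V_X^s=v]-p(v)\big|.$$
Here expectations refer to the base run, and $v'$ ranges over the views to which $X$ can switch. Thus $d(v)$ measures how far $X$ can move the expected outcome. Define $p$ and $d$ for views of $Y$ symmetrically.

**Lemma 3.**

- *(a) If $v_X$ and $v_Y$ are compatible and each has positive probability, then $|p(v_X)-p(v_Y)|\le d(v_X)+d(v_Y)$.*
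- *(b) $E\,d(V_X^N)\le2\epsilon$, and for all $\eta>0$, $\Pr[d(V_X^s)>\eta\text{ for some }s\le N]\le2\epsilon/\eta$. The same holds for $Y$.*

*Proof.* (a) Draw $V'_Y$ from the distribution of $V_Y^s$ given $V_X^s=v_X$. Independently, draw $V'_X$ from that of $V_X^s$ given $V_Y^s=v_Y$. All four views have the same conversation. Put $m=E\,G(V'_X,V'_Y)$.

For each fixed value of $V'_X$, the average of $G$ over $V'_Y$ is within $d(v_X)$ of $p(v_X)$. Hence $|m-p(v_X)|\le d(v_X)$. Averaging in the other order gives $|m-p(v_Y)|\le d(v_Y)$.

(b) Let $\bar p$ be the expectation of $\varphi$ in the base run. By (1), an attack raises this expectation by at most $p_0+\epsilon-\bar p$ and lowers it by at most $\bar p-p_0+\epsilon$. These two bounds sum to $2\epsilon$.

For the first claim, consider the attack that switches at step $N$ so as to raise the conditional expectation as much as possible, and the one that lowers it as much as possible. Up to arbitrarily small slack, their effects sum to at least $E\,d(V_X^N)$.

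For the second claim, consider the attack that switches the first time it can raise the conditional expectation by more than $\eta$, and the corresponding attack that lowers it. The effect of each is at least $\eta$ times its probability of switching. Whenever $d(V_X^s)>\eta$ for some $s$, at least one of them switches. ∎

**Proposition 1.** *Assume (1), and let $N=3r$. For every $\eta>0$,*
$$\operatorname{Var}p(V_X^N)\le16r\eta^2+8\epsilon/\eta.$$

*Proof.* The sequence $P_i=p(V_X^{3i})$ is a martingale in $[0,1]$, and $P_0$ is constant. Let $\Delta_i=P_i-P_{i-1}$.

By Lemma 3(b), except with probability $4\epsilon/\eta$, all views of $X$ and $Y$ up to step $N$ have $d\le\eta$. Suppose that this holds, and let $s$ be the step of $X$ in round $i$. By Lemma 3(a), $p(V_X^{s-1})$ is within $2\eta$ of $p(V_Y^{s-1})$, and $p(V_X^s)$ is within $2\eta$ of $p(V_Y^s)$. Since $V_Y^s=V_Y^{s-1}$, we get $|\Delta_i|\le4\eta$.

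Let $j$ be the first round with $|\Delta_j|>4\eta$. Then $j$ is a stopping time and $\Pr[j\le r]\le4\epsilon/\eta$. Split $\operatorname{Var}P_r=\sum_iE\Delta_i^2$ according to whether $i<j$, $i=j$, or $i>j$. The first part is at most $16r\eta^2$, and the second is at most $\Pr[j\le r]$. The third equals $E[(P_r-P_j)^2;\,j\le r]$, which is also at most $\Pr[j\le r]$. ∎

**Corollary 1.** *Assume (1), with $\varphi\in\{0,1\}$, $0<p_0<1$, and $N=3r$. Put $\kappa=\min(p_0,1-p_0)$. Suppose that $V_X^N$ determines an event $S$ and a bit $g$ such that, in the base run, $\Pr[S]\ge1/2$ and $\Pr[S,\ g\ne\varphi]\le2\epsilon$. Then $\epsilon\ge\kappa^3/(6000\sqrt r)$.*

*Proof.* We may assume $\epsilon\le\kappa/10$. Let $P=p(V_X^N)$. Then $E[|P-g|;S]\le2\epsilon$ and $|g-EP|\ge\kappa-\epsilon$. Hence
$$E|P-EP|\ge(\kappa-\epsilon)/2-2\epsilon\ge\kappa/4,$$
so $\operatorname{Var}P\ge\kappa^2/16$. Proposition 1 with $\eta=\kappa/(32\sqrt r)$ gives $3\kappa^2/64\le256\epsilon\sqrt r/\kappa$, which implies the bound. ∎

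*Proof of Theorem 2.* Let $\varphi$ indicate that a fixed member of $L$ outputs $1$. Then (1) holds with $p_0=1/2$. Let $S$ be the event that a fixed member of $X$ outputs within $r(\pi)$ rounds, and let $g$ indicate that it outputs $1$. Honest agents disagree with probability at most $2\epsilon$, so Corollary 1 applies with $\kappa=1/2$. ∎

## 5 Proof of Theorem 1

Sufficiency was noted in Section 3. For necessity, suppose that a protocol $t$-securely computes $F$. Honest agents then agree with probability 1. The outcome of an attack means the common output of $L$.

With no malicious agents, the outcome of each base run has a core set that is independent of the inputs. Letting $N\to\infty$, the outcome of the lock-step run on input $x$ is $(C,z)$ with probability $\rho(C)F_C(x)(z)$, for a fixed distribution $\rho$. Call $C$ *regular* if $\rho(C)>0$. The lock-step run does not involve $x_L$, so $F_C$ does not depend on $x_L$ when $C$ is regular. We fix $x_L$ and omit it.

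In this section we let the horizon of every attack tend to infinity. An attack that does not switch then has the outcome of the lock-step run. Security is preserved in these limits, because trusted-party adversaries with a one-bit output produce a compact set of distributions. In particular, for each attack by $X$ and each $x_X$, there is a distribution $\lambda$ such that, for all $x_Y,x_Z$,
$$\Pr[(C,z)]=\sum_{x'}\lambda(C,x')\,F_C(x',x_Y,x_Z)(z). \tag{2}$$
Thus the distribution of the core set does not depend on the honest inputs.

Extend $F_C$ by averaging to independent distributions on the inputs of the groups. A distribution $\nu$ on the inputs of one group *forces $q$ at $C$* if, when that group uses $\nu$, the value of $F_C$ has distribution $q$ whatever the other inputs are. We show in turn that some group can force a distribution, that this distribution is a point mass, and that $F_C$ is constant.

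**Lemma 4.** *Some active group forces some distribution at some regular core set.*

*Proof.* Call a group *informed* at step $s$ if the distribution of its view depends on the inputs of the other groups.

Suppose that no group is ever informed. Each active group learns the outcome of the lock-step run. The distribution of that outcome therefore depends only on $x_X$, and also only on $x_Y$. So $F_C$ is independent of $x$ for regular $C$, and any input is forcing.

Otherwise, let $s\ge1$ be the first step at which a group is informed, and call that group $X$. Step $s$ belongs to $X$. Choose $x_X$ and a view $v$ such that $\Pr[V_X^s=v]$ depends on $(x_Y,x_Z)$. Splitting by the core set of the lock-step run, there is a regular $C_0$ such that
$$\alpha(x)=\Pr{}_x[V_X^s=v,\ \text{core}=C_0]$$
depends on $(x_Y,x_Z)$.

At step $s-1$, the distribution of each view depends only on that group's own inputs. The distribution of the conversation $c$ between $X$ and $Y$ therefore depends on no inputs. Define $H_Y(x_X,x_Y)$ to be the distribution of the outcome of this experiment: draw $c$; independently draw a view of $X$ given $(c,x_X)$ and a view of $Y$ given $(c,x_Y)$; run their continuation.

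The group $X$ produces $H_Y(x_X,x_Y)$ by always switching, at step $s-1$, to a fresh view drawn given $(c,x_X)$. The group $Y$ produces it by the symmetric attack. By (2) applied to both attacks, the probability $m$ of core set $C_0$ under $H_Y$ depends on neither $x_Y$ nor $x_X$.

We claim that $m>0$. Every compatible pair at step $s-1$ has positive probability in the experiment for some inputs. So if $m=0$, each continuation at that step has core set $C_0$ with probability $0$. Let $X$ wait to see $V_X^s$ and, if it equals $v$, switch to its own view at step $s-1$. The core set is then $C_0$ with probability $\rho(C_0)-\alpha(x)$. This depends on the honest inputs, contradicting (2).

Let $h_Y(x_X,x_Y)$ be the distribution of $z$ under $H_Y(x_X,x_Y)$ given core set $C_0$. Conditioning (2) on $C_0$ gives input distributions $\lambda_X(x_X)$ and $\lambda_Y(x_Y)$ such that, for all inputs,
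$$F_{C_0}(\lambda_X(x_X),x_Y,x_Z)=h_Y(x_X,x_Y)=F_{C_0}(x_X,\lambda_Y(x_Y),x_Z).$$
The same argument with $Z$ in place of $Y$, and the same $C_0$, gives $h_Z$ and $\lambda_Z$ with
$$F_{C_0}(x_X,x_Y,\lambda_Z(x_Z))=h_Z(x_X,x_Z).$$
Therefore
$$h_Y(x_X,x_Y)=F_{C_0}(x_X,\lambda_Y(x_Y),\lambda_Z(x_Z))=h_Z(x_X,x_Z).$$
So $h_Y$ does not depend on $x_Y$, and $\lambda_X(x_X)$ is forcing at $C_0$. ∎

Rename the groups so that $Z$ forces $q$ at the regular core set $C_0$, using $\nu$.

**Lemma 5.** *The distribution $q$ is a point mass.*

*Proof.* Fix the inputs of $X$ and $Y$, and draw those of $Z$ from $\nu$. Choose $z_0$ with $q(z_0)>0$, and define a function of the outcome by
$$\psi=\mathbf 1[C=C_0]\,\big(\mathbf 1[z=z_0]-q(z_0)\big).$$
A trusted-party adversary for $X$ or $Y$ makes its choices independently of the inputs of $Z$, so it gives $E\psi=0$. Thus (1) holds for $\varphi=(1+\psi)/2$ with $\epsilon=0$. Letting $\eta\to0$ in Proposition 1, we get $E[\psi\mid V_X^N]=0$ with probability 1 in the base run with any horizon $N=3r$.

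For large $N$, there is a positive probability that $X$ has output an outcome with core set $C_0$ by step $N$. Its view then determines $\psi$, which is $1-q(z_0)$ or $-q(z_0)$. This value must be $0$, so $q(z_0)=1$. ∎

**Lemma 6.** *$F_{C_0}(x)$ is the point mass at $z_0$ for all $x$.*

*Proof.* Suppose that this fails for an input $x^1$. Obtain $x^0$ from $x^1$ by replacing the inputs of $Z$ with an element of the support of $\nu$. On input $x^0$, core set $C_0$ gives the value $z_0$ whatever inputs $X$ or $Y$ substitutes.

For a view $v$ of $X$ or $Y$ at step $s$, let $\alpha_b(v)$ be the probability, in the lock-step run on $x^b$, that this view occurs and the core set is $C_0$. Say that $v$ *leans* if $\alpha_1(v)>\alpha_0(v)$. No view leans at step $0$, where both numbers equal $\rho(C_0)$. Some view does lean, namely one in which $X$ has output $(C_0,z)$ with $z\ne z_0$.

*Claim: the conversation between $X$ and $Y$ in a leaning view has probability $0$ on input $x^0$.*

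By symmetry, let $v$ be a leaning view of $X$. Suppose that some view $v'$ of $X$ with the same conversation has positive probability on $x^0$. Let $X$ switch to $v'$ exactly when its view is $v$, and output whether it switched. Put
$$\beta_b=\Pr{}_{x^b}[\text{switch},\ \text{core}=C_0].$$
The total probability of core set $C_0$ is $\rho(C_0)-\alpha_b(v)+\beta_b$. By (2), it does not depend on $b$, so $\beta_1>\beta_0$.

On input $x^1$, a switch leads to a continuation $(v',v_Y)$ for some $v_Y$. On input $x^0$, the same continuation is reached with positive probability when $X$ is honest and $Y$ switches to $v_Y$ on seeing this conversation. Hence in this continuation, core set $C_0$ implies $z=z_0$ with probability 1. It follows that
$$\beta_1=\Pr{}_{x^1}[\text{switch},\ (C_0,z_0)].$$
A trusted-party adversary for $X$ that chooses $C_0$ receives $z_0$ with certainty on $x^0$. Its output depends on the honest inputs only through the value it receives. The last probability is therefore at most $\Pr_{x^0}[\text{switch},(C_0,z_0)]\le\beta_0$. This contradiction proves the claim.

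Now take the first step $s$ at which a view of $X$ or $Y$ leans, say a view $v$ of $X$. Step $s$ belongs to $X$. Since $\alpha_1(v)>0$, there is a compatible view $v_Y$ with $\alpha_1(v_Y)>0$. By the claim, $\alpha_0(v_Y)=0$, so $v_Y$ leans. But $Y$ did not move at step $s$, so $v_Y$ already leaned at step $s-1$, a contradiction. ∎

Since $F_{C_0}$ does not depend on $x_L$, this proves Theorem 1.

## 6 Proof of Theorem 3

Here the active groups are $A,B,D$, with $|A|=|B|=|L|=t$ and $|D|=n-3t$. We first show that $A$ must be able to predict the signals of $L$ as well as all the active agents together.

**Proposition 2.** *Suppose that a terminating protocol satisfies condition 1 of Definition 3, and condition 2 for $T=A$ and $T=B$. Let $M$ be the number of possible output profiles of $A$. For every $\{0,1\}$-valued function $\varphi$ of $y_L$,*
$$E_\mu\big(E_\mu[\varphi\mid y_{-L}]-E_\mu[\varphi\mid y_A]\big)^2\le(2M+4)\epsilon.$$

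*Proof.* Let $q(y_{-L})=E_\mu[\varphi\mid y_{-L}]$, extended by $0$ off the support, and let $e=E_\mu(\varphi-q)^2$. Let $e_A$ be the least mean squared error under $\mu$ of a predictor of $\varphi$ from $y_A$. The left side of the inequality equals $e_A-e$.

Fix $\gamma>0$. Choose $N$ so that the event $S$ that all active agents have output by step $N$ has probability at least $1-\gamma$. Let $\hat q$ be $q$ applied to their outputs on $S$, and $0$ otherwise. All views below are at step $N$. Let $c$ be the conversation between $A$ and $B$, and let $\bar p(c)=E[\varphi\mid c]$ in the base run.

Condition 2 implies (1) for $A$ and $B$. For every view $v$ of $B$ with conversation $c$, averaging the definition of $d$ over $V_B$ given $c$ yields
$$\big|E[G(V_A,v)\mid c]-\bar p(c)\big|\le E[d(V_B)\mid c]. \tag{3}$$

Let $A$ switch at step $N$ to a fresh view drawn from the distribution of $V_A$ given $c$. Let $\varphi'$ be the resulting value of $\varphi$, and let $m=E[\varphi'\mid V_A,V_B,V_D]$, where the views are the true ones. Then $m$ is the value of $E[G(V_A,v)\mid c]$ at $v=V_B$. By (3) and Lemma 3(b), $E|m-\bar p(c)|\le2\epsilon$. Since $m$ is the best predictor of $\varphi'$ from the true views,
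$$E(\varphi'-\bar p(c))^2=E(\varphi'-m)^2+E(m-\bar p(c))^2\le E(\varphi'-\hat q)^2+2\epsilon. \tag{4}$$

For each output profile $a$ of $A$, consider the attack that makes this switch only on the event $S_a$ that $A$ has output $a$ by step $N$. The quantity $(\varphi(y_L)-q(a,y_B,y_D))^2$ is a $[0,1]$-valued function of the honest outputs. By condition 2, the attack changes its expectation by at most $2\epsilon$. On $S$, the outputs of $B$ and $D$ precede the switch. Off $S$, the quantity changes by at most $1$. Hence
$$E\big[(\varphi'-\hat q)^2-(\varphi-\hat q)^2;\ S\cap S_a\big]\le2\epsilon+\Pr[S_a\setminus S].$$
Sum over $a$. Condition 1 gives $E[(\varphi-\hat q)^2;S]\le e+\epsilon$, so
$$E(\varphi'-\hat q)^2\le e+(2M+1)\epsilon+2\gamma. \tag{5}$$

Finally, let $A$ always make the switch and output $c$. By condition 2, $(c,\varphi')$ can be simulated to within $\epsilon$ by $(O(y_A),\varphi(y_L))$. Thus $e_A\le E(\varphi'-\bar p(c))^2+\epsilon$. Combining this with (4) and (5), and letting $\gamma\to0$, completes the proof. ∎

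**Lemma 7.** *Suppose that, for all disjoint sets $A,L$ of size $t$, $y_L$ and $y_{-L}$ are independent given $y_A$ under $\mu$. Then $\mu$ is a public mixture.*

*Proof.* Say that a $t$-set $A$ *knows* a random variable $U$ if $U$ is a function of $y_A$ on the support of $\mu$.

Suppose that two disjoint $t$-sets $A$ and $A'$ know $U$, and let $A''$ be any $t$-set disjoint from $A'$. Given $y_{A''}$, the variables $y_{A'}$ and $y_{-A'}$ are independent, and each determines $U$. So $U$ is constant given $y_{A''}$, that is, $A''$ knows $U$. The argument can now be repeated with the pair $A',A''$.

The graph that joins disjoint $t$-sets is connected, because two $t$-sets that differ in one element have a common neighbor. Thus a variable known to two disjoint $t$-sets is known to every $t$-set.

For each $t$-set $L$, let $W_L$ be the conditional distribution of $y_L$ given $y_{-L}$, viewed as a random variable. By hypothesis, every $t$-set disjoint from $L$ knows $W_L$. Since $n\ge3t$, two of these sets are disjoint. So every $t$-set knows $W=(W_L)_L$.

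The variable $W$ is a function of $y_{-L}$ and determines $W_L$. Hence $y_L$ and $y_{-L}$ are independent given $W$. The sets $I$ for which $y_I$ and $y_{-I}$ are independent given $W$ are closed under intersection, and every singleton is an intersection of $t$-sets. So $y_1,\dots,y_n$ are independent given $W$. ∎

*Proof of Theorem 3.* For (a), each agent samples its own output.

For (c), suppose that $\mu$ can be sampled with arbitrarily small error. Then the left side in Proposition 2 is $0$ for all disjoint $t$-sets $A,L$ and all $\varphi$. This is the hypothesis of Lemma 7, so $\mu$ is a public mixture.

For the lower bound in (b), $W$ is not constant, since $\mu$ is not a product. Choose a value $w$ with $0<\Pr[W=w]<1$. Let $\varphi$ be the indicator of $W=w$ computed from $y_L$, and let $g$ be the same indicator computed from $y_A$, both extended arbitrarily off the support. Condition 2 gives (1). By condition 1, $g\ne\varphi$ with probability at most $\epsilon$ in the base run. Apply Corollary 1, taking $S$ to be the event that all of $A$ has output within $r(\pi)$ rounds. This gives $\epsilon=\Omega(1/\sqrt{r(\pi)})$, and in particular $\epsilon>0$.

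For the upper bound, we use the interval method [11]. Let $W$ take $J$ values, and divide $[0,1]$ into intervals whose lengths are their probabilities. The agents toss ADS coins with bias $\delta=\min(1/4,\epsilon/(2J))$, each starting the next toss once it has output in the previous one. They read the results as binary digits, and stop when the resulting dyadic interval lies within one of the $J$ intervals. This selects a common value $\hat W$. Agent $i$ then privately draws its output from the distribution of $y_i$ given $W=\hat W$.

When the first honest agent starts a toss, the earlier digits are fixed. Each digit therefore has bias at most $\delta$ given the earlier ones. More than $i$ tosses are needed with probability at most $J(3/4)^i$, so the protocol terminates and $r(\pi)=O(\epsilon^{-2})$. With fair digits, the expected number of tosses would be at most $2J$. Coupling the digits one at a time shows that $\hat W$ is within $2J\delta\le\epsilon$ of $W$, which gives condition 1.

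For condition 2, the map $O$ computes $W$ from $y_T$, and samples the adversary's output from its real distribution given $\hat W=W$. Given $\hat W$, the honest outputs are independent of the adversary's output, so the error is again at most $\epsilon$. ∎

## 7 Proof of Theorem 4

Let $L=\{2,\dots,t+1\}$, and choose active groups $A,B,D$ with $1\in D$. Suppose that a protocol computes $F$ with error $\epsilon$. Let $x_1=b$ be a uniform bit, and let all other inputs be $0$.

If a fixed member of $L$ outputs a core set containing agent 1 together with a bit, let $z$ be that bit. Otherwise let $z=\bot$. Define
$$\psi=(2b-1)\,\mathbf 1[z=\bot]+5\cdot\mathbf 1[z=1-b].$$
Under a trusted-party adversary for $A$ or $B$, the event $z=\bot$ is independent of $b$, and $z=1-b$ is impossible. Hence every attack by $A$ or $B$ satisfies
$$E\psi\le6\epsilon. \tag{6}$$

**The base run.** Fix $a\in A$ and $\gamma>0$, and choose $N$ so that $a$ outputs by step $N$ with probability at least $1-\gamma$. A core set that omits agent 1 has its least element in $L$. The first $N$ steps are the same whether the inputs of $L$ are all $0$ or all $1$, and an output with such a core set is wrong in one of these two cases. So $a$ makes such an output by step $N$ with probability at most $2\epsilon$.

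It follows that, except with probability $\kappa=\gamma+3\epsilon$, agent $a$ outputs the value $b$ by step $N$ and $z=b$. In particular, $\psi=0$ outside an event of probability $\kappa$, and always $\psi\ge-1$.

For a view $v$ of $A$ or $B$, put $q(v)=\Pr[b=1\mid v]$. Let $S$ be the event that $a$ outputs the value $1$ by step $N$. Then $\Pr[S]\ge1/2-\kappa$ and $\Pr[S,b=0]\le\kappa$. The latter implies $\Pr[S,\ q(V_A^N)\le2/3]\le3\kappa$, so
$$\Pr[q(V_A^N)>2/3]\ge1/2-4\kappa.$$
Both beliefs start at $1/2$, and at most one changes in a step. So with probability at least $1/2-4\kappa$, there is a step at which exactly one of $q(V_A^s)$ and $q(V_B^s)$ exceeds $2/3$.

**Such a step allows an attack.** Call a view of $A$ or $B$ *exposed* if some switch from it, in an attack on the other group, gives $\psi$ conditional expectation at least $1/6$. Let $\{X,Y\}=\{A,B\}$, and take compatible views with $q(v_X)>2/3\ge q(v_Y)$. We show that one of them is exposed.

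Draw $V'_Y$ from the distribution of $Y$'s view given $v_X$ and $b=1$. Independently, draw $V'_X$ from that of $X$'s view given $v_Y$ and $b=0$. Let $\theta$ be the probability that $z=1$ in the continuation of $(V'_X,V'_Y)$.

- Suppose that $\theta\le1/4$, and let $X$ switch from $v_X$ to $V'_X$. Given $b=1$, the run is distributed as this continuation, so $\psi$ has expectation at least $1-\theta\ge3/4$. Given $b=0$, we have $\psi\ge-1$. The overall expectation is at least $\frac23\cdot\frac34-\frac13=\frac16$.
- Suppose that $\theta>1/4$, and let $Y$ switch from $v_Y$ to $V'_Y$. Given $b=0$, the run is distributed as this continuation, so $\psi$ has expectation at least $5\theta-(1-\theta)\ge1/2$. Given $b=1$, we have $\psi\ge0$. The overall expectation is at least $\frac13\cdot\frac12=\frac16$.

In either case, some fixed switch does at least as well as the random one.

**The bound.** Let $A$ switch at its first exposed view. Then $E\psi\ge\frac16\Pr[\text{switch}]-\kappa$. By (6), $A$ meets an exposed view with probability at most $36\epsilon+6\kappa$, and the same holds for $B$. Therefore
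$$1/2-4\kappa\le72\epsilon+12\kappa,$$
that is, $1/2\le120\epsilon+16\gamma$. Letting $\gamma\to0$ gives $\epsilon\ge1/240$. ∎

## 8 Proof of Theorem 5

In both parts, it suffices to establish termination and agreement for coalitions of the maximum size. A smaller coalition can be padded with players who communicate as prescribed, chosen to avoid any two given honest players.

**Part (a).** The moves are $0$, $1$, and $\bot$. If some bit $w$ is played by at least $n-t$ players, then odd-numbered players get $2w-1$ and even-numbered players get $1-2w$. Otherwise everyone gets $-1$. The mediator sends everyone the same uniform bit, which they play.

No $t$ players can change the payoffs. Since $k+t<n-t$, no $k+t$ players can make the other bit win, and preventing both bits from winning helps nobody. So this equilibrium is strongly $(k,t)$-robust, with expected payoff $0$.

Suppose that it has a $t$-immune implementation. Take any adversary with $|T|=t$, and let its members play $\bot$. Since $n\ge2t+2$, there are honest players of both parities. The expected payoffs of an odd and an even honest player are both nonnegative, and they sum to $-2\Pr[\text{no bit wins}]$. So with probability 1, all honest players play the same bit in finite time. Both payoffs must then be $0$, so the bit is uniform. The implementation is thus a $0$-coin, contradicting Theorem 2.

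**Part (b).** Put $m=k+t$. Split the players into groups $A,B,D,L$ of sizes $m,m,n-3m,m$. The moves are $0,1,\bot,*,*_0,*_1$. Following GH, we let deviators identify themselves and place bets, here by making starred moves.

Let $Q$ be the set of players who make a starred move. A profile is *orderly* if $|Q|=m$, all players in $(A\cup B)\setminus Q$ play $0$, and all players in $(D\cup L)\setminus Q$ play the same bit $w$. Define $U$ as follows.

- If $|Q|<m$, then $U=0$.
- If $|Q|\ge m$ and the profile is not orderly, then $U=1$.
- If the profile is orderly, $Q\in\{A,B\}$, and all members of $Q$ play the same move $*_g$, then $U=1$ if $g=w$ and $U=-1$ otherwise.
- For all other orderly profiles, $U=0$.

Every player's utility is $U$ if $k\ge1$, and $-U$ if $k=0$. The mediator draws a uniform bit $w$, sends $w$ to $D\cup L$, and sends $0$ to $A\cup B$. The players play what they receive. Let $\mu$ be the resulting distribution of moves.

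If at most $m$ players deviate and $|Q|=m$, then $Q$ is the deviating set and the profile is orderly. Neither $A$ nor $B$ has any information about $w$. So $EU=0$ under every such deviation, and the equilibrium is strongly $(k,t)$-robust.

Suppose that it has a $(k,t)$-robust implementation. Then $EU\le0$ for every adversary controlling $m$ players. For $k=0$, this is immunity. For $k\ge1$, designate $k$ of the $m$ players as rational, and let the other $t$ and the scheduler behave normally unless signaled by them. Without the signal the expected payoff is $0$, so resilience gives the inequality.

Take any such adversary and let all its members play $*$, leaving their messages unchanged. Then $U\ge0$, so the profile is orderly with probability 1. In particular, all honest players move in finite time, and the implementation terminates.

Now let the adversary control $A$ or $B$ and have output $o$. Its members can instead play $*_{g(o)}$, for any $\{0,1\}$-valued function $g$, without affecting the honest moves. Applying $EU\le0$ to $g$ and to $1-g$ gives $\Pr[g(o)=w]=1/2$ for every $g$. So $w$ is uniform and independent of $o$.

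The hypotheses of Proposition 2 therefore hold for $\mu$, with $m$ in place of $t$ and with $\epsilon=0$. Let $\varphi$ indicate that a fixed member of $L$ plays $1$. Then $E_\mu[\varphi\mid y_{-L}]=w$ and $E_\mu[\varphi\mid y_A]=1/2$. The proposition gives $1/4\le0$, a contradiction. ∎

## 9 Conclusion

With termination required with probability 1, the threshold $n>4t$ separates computing every function from computing only constants. Below it, agents without inputs can approximate a public lottery, at a cost of $\Theta(\epsilon^{-2})$ rounds, and can approximate no other kind of correlation.

Several questions remain. The lower and upper bounds for coins agree as functions of $\epsilon$, but not as functions of $n$. We have not determined which functions with inputs can be computed with error tending to zero, nor classified mediators that have both inputs and private outputs. Finally, Theorem 5 uses default moves. ADGH also consider players who leave instructions to be carried out if the communication never ends, and our argument does not cover that model.
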